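\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The fully nonlinear Loewner--Nirenberg problem]{Smooth solutions to the fully nonlinear Loewner--Nirenberg problem on convex and nearly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viscosity solutions of the $\sigma_k$-Loewner--Nirenberg problem can be singular when $k\ge2$, and Li--Nguyen asked which domains carry a smooth solution. Wu recently showed that bounded convex domains do.

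We settle the problem for all convex domains: the solution is smooth unless the domain is a cylinder over a bounded convex set of dimension less than $k$. We then prove smoothness on all small quasiconformal deformations of a bounded convex domain, and give a necessary and sufficient geometric condition for the curvature bound and the size of the deformation to be uniform. The results hold for a class of inverse-concave curvature functions. The main tools are a full rank theorem and an estimate which carries full rank across the critical set of the solution.
\end{abstract}

\maketitle

\section{Introduction}

The classical Loewner--Nirenberg problem asks for a complete conformal metric of constant negative scalar curvature on a domain $\Omega\subset\R^n$, $n\ge3$ \cite{LN74}. Its fully nonlinear version prescribes a symmetric function of the Schouten tensor $A_g$ instead. For $g=w^{-2}|dx|^2$ we have
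\[
-g^{-1}A_g=S[w]:=-wD^2w+\tfrac12|Dw|^2I,
\]
and the problem is to find $w>0$ with
\begin{equation}\label{LN}
f(\lambda(S[w]))=\tfrac12,\quad \lambda(S[w])\in\Gamma\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega,
\end{equation}
where $\lambda$ denotes the eigenvalues. Write $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$. Unless stated otherwise we assume:
\begin{enumerate}
\item[(F1)] $\Gamma$ is an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. The function $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, $f>0$ and $f_i=\partial f/\partial\lambda_i>0$ in $\Gamma$, $f=0$ on $\partial\Gamma$, and $f(1,\dots,1)=1$.
\item[(F2)] $f_*(\mu)=1/f(\mu_1^{-1},\dots,\mu_n^{-1})$ is concave on $\Gamma_n$.
\item[(F3)] $f(R,1,\dots,1)\to\infty$ as $R\to\infty$.
\end{enumerate}
Let $\one_d=(1,\dots,1,0,\dots,0)\in\R^n$ have $d$ ones, and let $k$ be the least integer with $\one_k\in\Gamma$. The main example is $f=\big(\sigma_k/\binom nk\big)^{1/k}$ on $\Gamma_k$, which gives the $\sigma_k$-Loewner--Nirenberg problem.

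Gonz\'alez--Li--Nguyen \cite{GLN} proved that \eqref{LN} has a unique viscosity solution on each smooth bounded domain. It is smooth near the boundary, but for $\sigma_k$ with $k\ge2$ it is not $C^1$ if the boundary is disconnected \cite{LN21,LNX}. Li--Nguyen \cite{LN21} posed the problem of finding the conditions on $\Omega$ under which the solution is smooth, and asked in particular about smooth strictly convex domains. Very recently Wu \cite{Wu} answered the latter question: for $\sigma_k$, the solution is smooth in the interior of every bounded convex domain.

This leaves open unbounded convex domains, curvature bounds up to a rough boundary, and nonconvex domains. The first case governs the other two, since unbounded domains arise as blow-up limits, and we solve it completely. After a rotation, every convex domain $\Omega\ne\R^n$ has the form
\begin{equation}\label{split}
\Omega=\Omega'\times\R^{n-d},\qquad 1\le d\le n,\qquad \Omega'\subset\R^d\text{ contains no line}.
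\end{equation}
We write $\delta$ for the distance to the complement of the domain under discussion.

\begin{theorem}\label{Main}
Let $\Omega$ be a convex domain as in \eqref{split}. Then \eqref{LN} has exactly one viscosity solution $w_\Omega$ with $w_\Omega/\delta$ bounded. It is concave and $C^1$, and depends only on the variable in $\Omega'$. Moreover:

(1) if $\Omega'$ is unbounded, then $w_\Omega$ is smooth and has no critical point;

(2) if $\Omega'$ is bounded and $d\ge k$, then $w_\Omega$ is smooth and its Hessian on $\Omega'$ is negative definite;

(3) if $\Omega'$ is bounded and $d<k$, then $w_\Omega$ is smooth away from its maximum points, and is not $C^{1,1}$ near any of them.
\end{theorem}

\begin{remark}
Smoothness for $\sigma_k$ in the case $d=n$ of (2) is Wu's theorem. No novelty is claimed for that case, although the proof below does not rely on \cite{Wu}. For the scalar curvature, Han--Shen \cite{HS} proved that the metric on a bounded convex domain has negative sectional curvature.
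\end{remark}

The distance of a convex domain from the cylinders in (3) can be measured as follows. For $1\le j\le n$, put
\[
\Theta_j(\Omega)=\sup\frac{R}{\operatorname{inradius}(\Omega\cap\B_R(x))},
\]
where the supremum is over all balls $\B_R(x)$ such that $\Omega$ contains an $(n-j+1)$-dimensional disc with centre $x$ and radius $R$. For a box with sides $a_1\le\dots\le a_n$, this number is comparable to $a_j/a_1$. A homeomorphism $h$ of $\R^n$ is \emph{$Q$-quasiconformal} if $h\in W^{1,n}_{\rm loc}$ and $\|Dh\|^n\le Q|\det Dh|$ almost everywhere.

\begin{theorem}\label{Main2}
For a family $\cK$ of bounded convex domains, the following are equivalent.

(a) $\sup_{\Omega\in\cK}\Theta_k(\Omega)<\infty$.

(b) The sectional curvatures of the metrics $w_\Omega^{-2}|dx|^2$, $\Omega\in\cK$, are uniformly bounded.

(c) There is $Q>1$ such that \eqref{LN} has a $C^2$ solution on $h(\Omega)$ for every $\Omega\in\cK$ and every $Q$-quasiconformal homeomorphism $h$ of $\R^n$.

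When they hold, $Q$ can be chosen so that the viscosity solution on $h(\Omega)$ is unique and smooth, and defines a complete metric of bounded curvature. Both $Q$ and the curvature bound depend only on $f$ and the supremum in (a).
\end{theorem}

\begin{corollary}\label{Cor}
For each $\Lambda$ there are $Q,C>1$, depending only on $f$ and $\Lambda$, with the following property. If $\Omega$ is a bounded convex domain whose diameter is at most $\Lambda$ times its inradius, and $h$ is $Q$-quasiconformal, then the solution on $h(\Omega)$ is smooth and its sectional curvatures lie in $[-C,-1/C]$.
\end{corollary}

The domains $h(\Omega)$ may have re-entrant corners, so in general they are not M\"obius images of convex domains. We do not obtain a criterion for arbitrary domains. Our last result shows that (F3) cannot be dropped. It applies to the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, $1\le l<k$, after normalization.

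\begin{theorem}\label{Main3}
Assume only (F1) and (F2). Then the solution of \eqref{LN} is $C^2$ on every bounded convex domain if and only if (F3) holds.
\end{theorem}

The guiding idea comes from Chen's work \cite{Chen} on the Christoffel problem in hyperbolic space. There a full rank theorem, in the tradition of Caffarelli--Friedman \cite{CF} and Guan--Ma \cite{GM}, turns semi-definiteness of a shifted Schouten tensor into definiteness, although the equation itself does not control its sign. We apply this idea to the Hessian part of $S[w]$, whose definiteness gives an upper bound for second derivatives. Our full rank theorem is an instance of the principle of Bian--Guan \cite{BG}. It applies only where $w$ is already known to be smooth, namely off the critical set. We cross that set by an estimate for the Legendre transform when $\Omega'$ is bounded and $d\ge k$, and we show that it is empty when $\Omega'$ is unbounded. Concavity comes from the envelope method of Alvarez--Lasry--Lions \cite{ALL}. Savin's theorem \cite{Savin} was used for this equation, near the boundary, in \cite{LNX}.

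Section 2 constructs the solution and proves its uniqueness and concavity. Section 3 contains the a priori estimates and Section 4 the full rank theorem. The main theorems are proved in Section 5.

\section{Preliminaries}

Condition (F3) is not used in this section.

\subsection{The symmetric functions}

For a symmetric matrix $S$, put $F(S)=f(\lambda(S))$ if $\lambda(S)\in\Gamma$, and $F(S)=0$ otherwise. Then $F$ is continuous, nondecreasing and homogeneous. On $\{F>0\}$ it is smooth and concave, and $DF=\operatorname{diag}(f_i)$ at a diagonal matrix \cite{CNS}. Concavity and homogeneity give
\begin{equation}\label{f1}
\sum f_i(\lambda)\lambda_i=f(\lambda),\qquad \sum f_i(\lambda)\mu_i\ge f(\mu)\qquad(\lambda,\mu\in\Gamma).
\end{equation}
The same inequality for $f_*$, with $\mu=\one_n$, reads
\begin{equation}\label{f2}
\sum f_i(\lambda)\lambda_i^2\ge f(\lambda)^2\qquad(\lambda\in\Gamma_n).
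\end{equation}
If $B$ is a $d\times d$ matrix, $B\oplus0$ is its extension by zeros to an $n\times n$ matrix.

\begin{lemma}\label{Psi}
The function $\Psi(N,s)=F(N^{-1}\oplus0+s^{-1}I)$ is jointly convex in the positive definite $d\times d$ matrix $N$ and the number $s>0$. In particular, $N\mapsto F(N^{-1}\oplus0+qI)$ is convex for each $q\ge0$.
\end{lemma}

\begin{proof}
The matrix $P=(N^{-1}\oplus0+s^{-1}I)^{-1}$ satisfies
\[
\langle P\xi,\xi\rangle=\min_{\eta\in\R^d}\big(\langle N\eta,\eta\rangle+s|\xi-(\eta,0)|^2\big),
\]
so it is concave in $(N,s)$. By (F2), $P\mapsto f_*(\lambda(P))$ is concave and increasing. Hence $1/\Psi=f_*(\lambda(P))$ is positive and concave, and $\Psi$ is convex. The case $q=0$ follows by continuity.
\end{proof}

\subsection{Viscosity solutions}

We need a reduced and regularized form of the equation. For $1\le d\le n$, $0\le\eps\le\frac1{16}$, and a positive function $w$ of $d$ variables, it is
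\begin{equation}\label{E}
\cF(w,Dw,-D^2w)=\tfrac12,\qquad \cF(r,p,B)=F\big(rB\oplus0+q(p)I\big),\quad q(p)=\tfrac12|p|^2+\eps.
\end{equation}
We call $(p,B)$ an \emph{upper (lower) jet} of $w$ at $x$ if some $C^2$ function $\varphi$ touches $w$ from above (below) at $x$, with $D\varphi(x)=p$ and $D^2\varphi(x)=-B$. A \emph{subsolution} is a positive upper semicontinuous function with $\cF(w(x),p,B)\le\frac12$ for all upper jets. A \emph{supersolution} is a positive lower semicontinuous function with the opposite inequality for all lower jets. A \emph{solution} is both.

For $d=n$ and $\eps=0$, solutions are those of \cite{GLN,LN21}, where the unknown is $w^{-(n-2)/2}$. If such a sub- or supersolution depends on only $d$ variables, it is also one for \eqref{E} in dimension $d$. From \cite{CIL} we use the theorem of sums, Jensen's lemma, and stability under suprema and half-relaxed limits. The following comparison principle is known \cite{LNW,GLN}; we recall its proof to cover $d<n$.

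\begin{lemma}\label{comp}
Let $\eps=0$, and let $w_1$ be a subsolution and $w_2$ a supersolution in an open set $O$. If $\{w_1>w_2\}$ lies in a compact subset of $O$, then it is empty.
\end{lemma}

\begin{proof}
For $v=\log w$ the equation is $\exp(2v)F(T(Dv,D^2v))=\frac12$, where
\[
T(\eta,X)=-(X+\eta\otimes\eta)\oplus0+\tfrac12|\eta|^2I.
\]
If the set is not empty, maximize $v_1(x)-v_2(y)-j|x-y|^2$ for $x,y$ in a compact neighbourhood of its closure. For large $j$ the maximum point is interior and $v_1(x)>v_2(y)$. The theorem of sums gives a vector $\eta$ and matrices $X\le Y$ with
\[
\tfrac12\exp(-2v_1(x))\ge F(T(\eta,X))\ge F(T(\eta,Y))\ge\tfrac12\exp(-2v_2(y)).
\]
This is a contradiction.
\end{proof}

The functions $\pm(R^2-|x-a|^2)/(2R)$ satisfy $S=\frac12I$. Comparing with them on slightly smaller balls, we see that every solution of \eqref{LN} on a bounded domain satisfies
\begin{equation}\label{bar}
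w\ge\frac\delta2,\qquad w(x)\le\frac{|x-a|^2-R^2}{2R}\quad\text{whenever }\B_R(a)\cap\Omega=\emptyset.
\end{equation}

Next let $\eps=0$, and let $O$ be a bounded convex domain containing $0$. Let $v$ be a subsolution in $O$ with $v/\delta$ bounded, and $V$ a supersolution in $O$. Lemma \ref{comp} gives $v\le sV(\cdot/s)$ for $s>1$. Letting $s\to1$,
\begin{equation}\label{dil}
v\le V\quad\text{in }O,\quad\text{provided that one of $v$, $V$ is continuous}.
\end{equation}

The next two lemmas follow the method of \cite{ALL}.

\begin{lemma}\label{jets}
Let $(p,B)$ be an upper jet of a concave function $u$ at $x_0$. Then $u$ has upper jets $(p_j,B_j)$ at points $x_j\to x_0$ with $p_j\to p$, $B_j\ge0$ and $B_j\ge B-o(1)I$.
\end{lemma}

\begin{proof}
Replacing $B$ by $B-\eta I$ with $\eta>0$ arbitrarily small, we may assume that $u-\varphi$ has a strict maximum at $x_0$ over a closed ball $\overline\B$ centred at $x_0$, where $\varphi$ is the quadratic polynomial with the given jet. The function
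\[
u^\tau(z)=\max_{x\in\overline\B}\Big(u(x)-\frac{|x-z|^2}{2\tau}\Big)
\]
is both concave and semiconvex, and tends to $u$ uniformly on $\overline\B$ as $\tau\to0$. By Jensen's lemma there are points $z_\tau\to x_0$ where $u^\tau$ is twice differentiable, $Du^\tau=p+o(1)$ and $D^2u^\tau\le-B+o(1)I$. Also $D^2u^\tau\le0$ there. The maximizer $x_\tau$ belonging to $z_\tau$ tends to $x_0$, and $u(x_\tau+\xi)-u(x_\tau)\le u^\tau(z_\tau+\xi)-u^\tau(z_\tau)$ for small $\xi$. So the jet of $u^\tau$ at $z_\tau$ is an upper jet of $u$ at $x_\tau$.
\end{proof}

\begin{lemma}\label{exist}
On a bounded convex domain $O\subset\R^d$, equation \eqref{E} has a concave solution with $\delta/4\le w\le\delta$.
\end{lemma}

\begin{proof}
On a ball $\B_R(a)\subset O$, the function $(R^2-|x-a|^2)/(4R)$ has $\cF\le\frac18+\eps$. The supremum of these functions is a Lipschitz subsolution between $\delta/4$ and $\delta$. Let $w$ be the supremum of all subsolutions below $\delta$. Its upper semicontinuous envelope is one of them, so $w$ itself is a subsolution. Put $w=0$ on $\partial O$, and let $\hat w$ be the concave envelope of $w$ on $\overline O$. As $\delta$ is concave, $\hat w\le\delta$. We show that $\hat w$ is a subsolution, which gives $w=\hat w$.

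By Lemma \ref{jets} it suffices to consider an upper jet $(p,B)$ of $\hat w$ at $x$ with $B\ge0$. Let $\varphi$ be its test function. By compactness there is a finite convex combination, with $\mu_i>0$, such that
\[
x=\sum\mu_ix_i,\qquad r:=\hat w(x)=\sum\mu_ir_i,\qquad x_i\in\overline O,\quad r_i=w(x_i).
\]
From now on we sum only over those $i$ with $x_i\in O$. The numbers $\theta_i=\mu_ir_i/r$ still add up to one. The function
\[
\sum\mu_iw(y_i)-\varphi\Big(x+\sum\mu_i(y_i-x_i)\Big)
\]
has a local maximum at $y_i=x_i$. Take $\eta>0$ so small that $B_\eta=B-\eta B^2\ge0$. The theorem of sums \cite[Theorem 3.2]{CIL} gives matrices $B_i$ with $\cF(r_i,p,B_i)\le\frac12$ and
\[
\sum\mu_i\langle B_i\xi_i,\xi_i\rangle\ge\Big\langle B_\eta\sum\mu_i\xi_i,\sum\mu_i\xi_i\Big\rangle\qquad\text{for all }\xi_i\in\R^d.
\]
In particular $B_i\ge0$. For $t>0$ put $C_i=B_i+tI$ and $C=(\sum\mu_iC_i^{-1})^{-1}$. The choice $\xi_i=C_i^{-1}C\xi$ shows $B_\eta\le C$. Since $(rC)^{-1}=\sum\theta_i(r_iC_i)^{-1}$, Lemma \ref{Psi} yields
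\[
\cF(r,p,B_\eta)\le\cF(r,p,C)\le\sum\theta_i\cF(r_i,p,C_i).
\]
Letting $t\to0$ and then $\eta\to0$ gives $\cF(r,p,B)\le\frac12$. Thus $w$ is concave, hence continuous.

Finally, let $\varphi$ touch $w$ from below at $x$, with jet $(p,B)$. If $w(x)=\delta(x)$, then $\varphi$ touches an affine function of slope one from below. So $|p|=1$, $B\ge0$ and $\cF\ge\frac12$. If $w(x)<\delta(x)$ and $\cF<\frac12$, replace $w$ in $\B_R(x)$ by $\max\{w,\varphi+\gamma(R^2/4-|\cdot-x|^2)\}$. For small $\gamma,R$ this is a larger subsolution below $\delta$, which is impossible. So $w$ is a supersolution.
\end{proof}

\subsection{The Loewner--Nirenberg problem on a convex domain}

Let $\eps=0$, and let $\Omega\ni0$ be as in \eqref{split}, with points $X=(x,y)\in\R^d\times\R^{n-d}$. By \eqref{dil}, the solutions on $\Omega\cap\B_R(0)$ given by Lemma \ref{exist} increase with $R$ and lie below every supersolution in $\Omega$. Their limit $w_\Omega$ is a concave solution with $\delta/4\le w_\Omega\le\delta$, and it is the least supersolution in $\Omega$. A positive concave function on a line is constant, so $w_\Omega=w(x)$.

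Suppose that $\Omega'$ is unbounded. Its recession cone is then nontrivial and contains no line, so the convex hull of its unit vectors misses $0$. Normalizing the point of this hull nearest to $0$, we get a unit recession vector $e$ which has positive inner product with all nonzero recession vectors. Thus
\begin{equation}\label{e}
\Omega'+te\subset\Omega'\ \ (t\ge0),\qquad \overline{\Omega'}\cap\{e\cdot x\le t\}\text{ is compact}\ \ (t\in\R).
\end{equation}
Being positive and concave, $w$ is nondecreasing in the direction $e$.

M\"obius transformations do not preserve the splitting \eqref{split}. Those in the direction $e$ nevertheless give supersolutions of the reduced equation.

\begin{lemma}\label{Mob}
Let $\Omega'$ be unbounded, $s,\tau>0$ and $J(x)=1+2\tau e\cdot x+\tau^2|x|^2$. Then
\[
V_{s,\tau}(x)=sJ(x)\,w\Big(\frac{x+\tau|x|^2e}{sJ(x)}\Big)
\]
is a supersolution of \eqref{E} with $\eps=0$ on the open subset of $\R^d$ where $J>0$ and the argument of $w$ lies in $\Omega'$.
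\end{lemma}

\begin{proof}
The function $P(a,z)=aw(z/a)$ is concave and homogeneous, hence superadditive, on the convex cone $\{a>0,\ z/a\in\Omega'\}$. This cone contains $(a',te)$ for $a'>0$ and $t\ge0$. Therefore
\begin{equation}\label{P}
P(a+a',z+te)\ge P(a,z)+a'w(0).
\end{equation}
The M\"obius map $X\mapsto(X+\tau|X|^2e)/(s(J(x)+\tau^2|y|^2))$ of $\R^n$ pulls $w_\Omega^{-2}|dX|^2$ back to $W^{-2}|dX|^2$, where
\[
W(x,y)=P\big(sJ(x)+s\tau^2|y|^2,\ x+\tau|x|^2e+\tau|y|^2e\big).
\]
By conformal invariance, $W$ is a solution in $n$ variables. By \eqref{P}, $W(x,y)\ge W(x,0)=V_{s,\tau}(x)$. So a function of $x$ which touches $V_{s,\tau}$ from below also touches $W$ from below.
\end{proof}

We say that domains $\Omega_j$ \emph{converge} to a convex domain $\Omega$ if each compact subset of $\Omega$ lies in $\Omega_j$, and each compact subset of $\R^n\setminus\overline\Omega$ misses $\Omega_j$, for large $j$. The distance functions $\delta_j$ then converge to $\delta$ locally uniformly. By Blaschke's theorem, a sequence of convex domains containing a fixed ball has a convergent subsequence.

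\begin{proposition}\label{uniq}
Every subsolution $v$ in $\Omega$ with $v/\delta$ bounded satisfies $v\le w_\Omega$. Hence $w_\Omega$ is the only solution with $w/\delta$ bounded. If $\Omega_j\to\Omega$ and $w_j$ are solutions in $\Omega_j$ with $\delta_j/C\le w_j\le C\delta_j$, then $w_j\to w_\Omega$ locally uniformly.
\end{proposition}

\begin{proof}
Replacing $v$ by the upper semicontinuous envelope of the supremum of its translates in $y$, we may assume $v=v(x)$. If $\Omega'$ is bounded, use \eqref{dil}. Otherwise fix $s>1$. By \eqref{e}, $s(1+2\tau e\cdot x)\ge(1+s)/2$ on $\Omega'$ for small $\tau$. Applying \eqref{P} with $(a,z)=(1,x)$, we find that $V_{s,\tau}$ is defined on $\Omega'$ and
\[
V_{s,\tau}(x)\ge\Big(\frac{s-1}2+s\tau^2|x|^2\Big)w(0).
\]
Since $v\le C\delta$, Lemma \ref{comp} gives $v\le V_{s,\tau}$. Now let $\tau\to0$ and then $s\to1$.

In the last assertion, the upper half-relaxed limit of $w_j$ is a subsolution below $C\delta$, and the lower one is a supersolution. So both equal $w_\Omega$.
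\end{proof}

\section{The a priori estimates}

Throughout this section $w$ is a solution of \eqref{E}, and all constants are independent of $\eps$.

\begin{lemma}\label{EK}
If $w$ is $C^{1,1}$ in a ball, then it is smooth there. Its derivatives satisfy interior bounds depending only on $f$, the radius, $\inf w$ and $\|w\|_{C^{1,1}}$.
\end{lemma}

\begin{proof}
Almost everywhere, the matrix $(-wD^2w)\oplus0+qI$ lies in a compact set $Z=\{F=\frac12,\ |S|\le C\}$. The operator $\tilde F(S)=\min_{T\in Z}DF(T)\cdot S$ is concave, homogeneous and uniformly elliptic, and it equals $F$ on $Z$. Hence
\[
\tilde F\Big((-D^2w)\oplus0+\frac{q(Dw)}wI\Big)=\frac1{2w}
\]
almost everywhere, and so in the viscosity sense by Jensen's lemma. Regard $q(Dw)/w$ and $1/w$ as given Lipschitz functions. The Evans--Krylov and Caffarelli estimates \cite[Theorems 6.6 and 8.1]{CC} give an interior $C^{2,\alpha}$ bound. Schauder theory for \eqref{E} gives the rest.
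\end{proof}

\begin{lemma}\label{C2}
If $w$ is concave, then it is $C^1$, and it is smooth where $q(Dw)>0$. On an open set where $w\ge\gamma$ and $q(Dw)\ge\gamma>0$, we have $0\le-D^2w\le C(f,\gamma)I$.
\end{lemma}

\begin{proof}
Suppose that the superdifferential at $x$ contains a segment with unit direction $\xi$, and take $p\ne0$ in the interior of this segment. Then $w(x+z)\le w(x)+p\cdot z-c|\xi\cdot z|$ with $c>0$. So $(p,R\,\xi\otimes\xi)$ is an upper jet for every $R$, and $f(Rw(x)+q,q,\dots,q)\le\frac12$ with $q=q(p)>0$. This contradicts (F3). Hence $w$ is differentiable, and therefore $C^1$.

Now work in a ball where $w\ge\gamma$ and $q\ge\gamma$. An upper jet with $B\ge0$ satisfies $\gamma f(\|B\|+1,1,\dots,1)\le\frac12$, so $B\le CI$. By Lemma \ref{jets}, $B\le CI$ for all upper jets. Thus every test function touching $u=w+C|x|^2/2$ from above has nonnegative Hessian.

This forces $u$ to be convex. Otherwise, after a rigid motion and the subtraction of an affine function, $u$ vanishes at the ends of a segment of the $x_1$-axis and is positive somewhere between them. For small $\eta>0$ and large $R$, the function $u+\eta x_1^2-R\sum_{i>1}x_i^2$ then has a local maximum, and this gives a test function with $\varphi_{11}<0$. So $w\in C^{1,1}$, and Lemma \ref{EK} applies.
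\end{proof}

The next estimate bounds the Hessian from below on the set where Lemma \ref{C2} degenerates. Fix $\kappa\in(0,1)$ with $\one_k-\kappa\one_n\in\Gamma$, and put
\[
A=65/\kappa,\qquad\rho_1=(2A)^{-1/2}.
\]
Let $b_1$ be the smallest eigenvalue of the $d\times d$ matrix $-D^2w$.

\begin{lemma}\label{key}
Let $d\ge k$, and let $w$ be smooth with $D^2w<0$ on a convex domain. If $0<\rho\le\rho_1$ and the image of $Dw$ contains $\overline\B_\rho(0)$, then
\[
\min_{\{|Dw|\le\rho\}}b_1\ge\exp(-\tfrac14)\min_{\{|Dw|=\rho\}}b_1 .
\]
\end{lemma}

\begin{proof}
Use $p=Dw$ as the independent variable, and let $\psi=w-p\cdot x$. Then
\[
M:=D^2\psi=(-D^2w)^{-1},\qquad z:=\psi-p\cdot D\psi=w .
\]
With $N=M/z$ and $s=1/q(p)$, equation \eqref{E} becomes $\Psi(N,s)=\frac12$. As $A\rho^2\le\frac12$, it suffices to show that the maximum of $\exp(A|p|^2/2)\psi_{\xi\xi}$ over $|p|\le\rho$, $|\xi|=1$ is attained on $|p|=\rho$.

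Suppose that it is attained at an interior point. Rotate so that $M$ is diagonal there and $\xi$ is the first coordinate vector. Then $m=\psi_{11}$ is the largest eigenvalue of $M$, and
\begin{equation}\label{max}
D\psi_{11}=-Amp,\qquad D^2\psi_{11}\le m(A^2p\otimes p-AI)\le-\frac{Am}2I .
\end{equation}
Put $\nu_i=z/M_{ii}$ for $i\le d$ and $\nu_i=0$ for $i>d$. The $f_i$ are evaluated at $\lambda_i=\nu_i+q$. For a $d\times d$ matrix $Y$ write
\[
L(Y)=\sum_{i\le d}f_i\nu_i^2Y_{ii},\qquad\cT=\sum_{i\le n}f_i .
\]
We claim that
\begin{equation}\label{diff}
L(\partial_1N)=\cT p_1,\qquad L(\partial_1^2N)\ge-3\cT .
\end{equation}
If $q>0$, the differential of $\Psi$ is $(Y,t)\mapsto-L(Y)-q^2\cT t$. Moreover $\partial_1s=-p_1/q^2$ and $\partial_1^2s=-1/q^2+2p_1^2/q^3$. Differentiating the equation once gives the first relation. Differentiating twice and using Lemma \ref{Psi} gives $L(\partial_1^2N)\ge\cT(1-2p_1^2/q)\ge-3\cT$, because $p_1^2\le2q$. If $q=0$, then $p=0$, $\partial_1q=0$ and $\partial_1^2q=1$, and convexity in $N$ alone gives \eqref{diff}.

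Now $M=zN$, $\partial_1z=-mp_1$ and $\partial_1^2z=-m-p\cdot D\psi_{11}\ge-m$. By \eqref{f1}, the nonnegative numbers $L(N)=\sum f_i\nu_i$ and $q\cT$ add up to $\frac12$. Hence
\begin{align*}
L(D^2\psi_{11})&=zL(\partial_1^2N)+2\partial_1z\,L(\partial_1N)+\partial_1^2z\,L(N)\\
&\ge-3z\cT-2mp_1^2\cT-\frac m2\ \ge\ -3z\cT-\frac{5m}2 .
\end{align*}
Here the assumption $d\ge k$ enters. Apply \eqref{f1} with $\mu=\one_d-\kappa\one_n\in\Gamma$, and use $\nu_i\ge z/m$ for $i\le d$:
\[
\kappa\cT\le\sum_{i\le d}f_i\le\frac mz\sum f_i\nu_i\le\frac m{2z}.
\]
Therefore $L(D^2\psi_{11})\ge-4m/\kappa$.

On the other hand $q\le\frac18$, and \eqref{f2}, which extends by continuity to $\Gamma\cap\overline{\Gamma}_n$, gives
\[
L(I)=\sum_{i\le n}f_i(\lambda_i-q)^2\ge\frac14-q\ge\frac18 .
\]
By \eqref{max}, $L(D^2\psi_{11})\le-Am/16<-4m/\kappa$. This contradiction proves the lemma.
\end{proof}

\section{Full rank theorem}

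\begin{theorem}\label{FRT}
Let $\Omega'\subset\R^d$ be a bounded convex domain, and let $w$ be a concave solution of \eqref{E} with $\delta/4\le w\le\delta$. Then $D^2w$ is negative definite wherever $q(Dw)>0$.
\end{theorem}

Write the equation as $G(B,Dw,w)=0$, where
\[
B=-D^2w,\qquad G(B,p,r)=r\cF(r,p,B)-\frac r2,
\]
and let $G^{ab}=\partial G/\partial B_{ab}$. This matrix is positive definite along a smooth solution. The theorem rests on the following deformation lemma. We treat the smallest eigenvalue in the viscosity sense, as in \cite{BCD,BIS}.

\begin{lemma}\label{DL}
Let $w$ be a smooth solution of \eqref{E} in an open set $O$, with $B\ge0$ and $q(Dw)>0$. For each compact subset of $O$ there is $C$ such that
\[
G^{ab}\varphi_{ab}\le C(\varphi+|D\varphi|)
\]
at every point of this subset where a $C^2$ function $\varphi$ touches $b_1$ from below.
\end{lemma}

\begin{proof}
At the touching point $x$, let $B$ be diagonal with eigenvalues
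\[
\varphi=b_1=\dots=b_l<b_{l+1}\le\dots\le b_d.
\]
Then $G^{ab}$ is diagonal too. Derivatives of $B$ are symmetric in all indices. The matrix $B-\varphi I$ is nonnegative near $x$, and vanishes at $x$ on the first $l$ coordinate vectors. Therefore
\begin{equation}\label{first}
B_{ija}=\varphi_a\delta_{ij}\qquad(i,j\le l).
\end{equation}
Fix $a$, let $e_i$ be the coordinate vectors, and put $\xi(t)=e_1-t\sum_{j>l}B_{1ja}e_j/(b_j-b_1)$. The function $\langle(B-\varphi I)(x+te_a)\xi(t),\xi(t)\rangle$ has a minimum at $t=0$. Its second derivative gives
\begin{equation}\label{second}
\varphi_{aa}\le B_{11aa}-2\sum_{j>l}\frac{B_{1ja}^2}{b_j-b_1}\le B_{aa11}-2\sum_{j>l}\frac{Y_{aj}^2}{b_j},
\end{equation}
where $Y_{ab}=B_{ab1}$ for $a,b>l$, and $Y_{ab}=0$ otherwise.

Put $\mathbf v=(Y,0,w_1)$. We have $Dw_1=-\varphi e_1$, $w_{11}=-\varphi$ and $Dw_{11}=-D\varphi$. By \eqref{first}, $\partial_1(B,Dw,w)=\mathbf v+O(\varphi+|D\varphi|)$. Differentiating the equation twice in $x_1$, we obtain
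\begin{equation}\label{third}
\sum_aG^{aa}B_{aa11}=-D^2G(\mathbf v,\mathbf v)+O(\varphi+|D\varphi|).
\end{equation}

For fixed $p$, the function $G(M^{-1},p,r)=r\Psi(M/r,1/q)-r/2$ is convex in $(M,r)$ by Lemma \ref{Psi}. Let $B_\eta=B+\eta I$ with $\eta>0$. Differentiate this function twice along the line
\[
M=B_\eta^{-1}-tB_\eta^{-1}YB_\eta^{-1},\qquad r=w+tw_1,
\]
on which $M^{-1}=B_\eta+tY+t^2YB_\eta^{-1}Y+O(t^3)$. Letting $\eta\to0$, we find
\[
D^2G(\mathbf v,\mathbf v)+2\sum_a\sum_{j>l}G^{aa}\frac{Y_{aj}^2}{b_j}\ge0 .
\]
Together with \eqref{second} and \eqref{third}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FRT}]
Let $r_0$ be the inradius of $\Omega'$ and $\rho_0=r_0/(8\operatorname{diam}\Omega')$. Since $\max w\ge r_0/4$, the function $w-p\cdot x$ has an interior maximum when $|p|\le\rho_0$. This and concavity give
\begin{equation}\label{image}
Dw(\Omega')\supset\overline\B_{\rho_0}(0),\qquad\delta\ge w\ge r_0/8\quad\text{on }\{|Dw|\le\rho_0\}.
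\end{equation}
By Lemma \ref{C2}, $w$ is smooth on $O=\{q(Dw)>0\}$. If $\eps>0$, then $O=\Omega'$. If $\eps=0$, then $O$ is the complement in $\Omega'$ of a compact convex set. It is connected for $d\ge2$, and consists of the intervals $\{w'>0\}$ and $\{w'<0\}$ for $d=1$.

In all cases the image under $Dw$ of each component of $O$ has interior points. By Sard's theorem each component contains a point where $b_1>0$. Lemma \ref{DL} and Hopf's strong minimum principle, whose barrier proof applies to viscosity supersolutions, give $b_1>0$ on $O$.
\end{proof}

\section{The proofs of the main theorems}

\subsection{Proof of Theorem \ref{Main}}

Existence, uniqueness and concavity were proved in Section 2. Regard $w=w_\Omega$ as a function on $\Omega'$, and let $K$ be the set of its maximum points, which may be empty. By Lemma \ref{C2}, $w$ is $C^1$, $K=\{Dw=0\}$, and $w$ is smooth on $\Omega'\setminus K$.

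\emph{(1)} We must show that $K$ is empty. Suppose instead that $0\in K$. Put $m_0=w(0)$, and let $e$ be as in \eqref{e}.

On $\Omega'\setminus K$ the function $\partial_ew\ge0$ solves the linearized equation. On each component it is therefore positive or identically zero. In the second case $w$ is constant, with a value in $(0,m_0)$, on each segment parallel to $e$ in that component. Such a segment can reach neither $K$ nor $\partial\Omega'$, so $\Omega'$ would contain a line. Hence $\partial_ew>0$ off $K$. The translate $\tilde w=w(\cdot+e)$ thus satisfies
\begin{equation}\label{tr}
\tilde w>w\quad\text{on }\Omega'\setminus K,\qquad\tilde w=m_0,\quad D\tilde w=0\quad\text{on }K .
\end{equation}

The set $O=\{w>m_0/2,\ e\cdot x<1\}$ contains $0$ and has compact closure in $\Omega'$. Apply Lemma \ref{Mob} to $\tilde w$ on $\Omega'-e$, with $s=1-\tau$. For small $\tau>0$ we obtain a supersolution $V$ near $\overline O$. As $\tilde w$ is $C^1$,
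\[
V=\tilde w+\tau\Big[(2e\cdot x-1)(\tilde w-x\cdot D\tilde w)+|x|^2\partial_e\tilde w\Big]+o(\tau)
\]
uniformly on $\overline O$. On $K\cap\partial O$ we have $e\cdot x=1$, so the bracket equals $m_0$. It is thus at least $m_0/2$ on a relatively open neighbourhood of this set in $\partial O$. On the rest of $\partial O$, $\tilde w-w$ has a positive minimum by \eqref{tr}. So $V>w$ on $\partial O$ for small $\tau$, and Lemma \ref{comp} gives $V\ge w$ in $O$. But $V(0)=(1-\tau)m_0<w(0)$, a contradiction.

\emph{(2)} For $\eps>0$ let $w_\eps$ be the solution on $\Omega'$ given by Lemma \ref{exist}. By Lemma \ref{C2} and Theorem \ref{FRT}, it is smooth and $D^2w_\eps<0$. Each subsequential limit as $\eps\to0$ solves \eqref{E} with $\eps=0$, so it equals $w$ by \eqref{dil}. Since all these functions are concave and $C^1$, we have $w_\eps\to w$ in $C^1_{\rm loc}(\Omega')$. By Lemmas \ref{EK} and \ref{C2}, the convergence is in $C^2_{\rm loc}(\Omega'\setminus K)$.

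Let $\rho=\min\{\rho_0,\rho_1\}$. By \eqref{image}, the sets $\{|Dw_\eps|=\rho\}$ stay in a compact subset of $\Omega'$, so they accumulate only on $\{|Dw|=\rho\}$. There $D^2w<0$ by Theorem \ref{FRT}. Lemma \ref{key} now gives $c>0$ such that, for all small $\eps$,
\[
B:=-D^2w_\eps\ge cI\quad\text{on }O=\{|Dw|<\rho/2\}\supset K .
\]
On $O$ the eigenvalues of $w_\eps B\oplus0+qI$, in decreasing order, dominate $\frac{r_0}8\big(c\one_d+(\|B\|-c)\one_1\big)$. Since $f$ is superadditive and $\one_d-\kappa\one_n\in\Gamma$,
\[
\frac12\ge\frac{r_0}8f\big(c\kappa\one_n+(\|B\|-c)\one_1\big).
\]
By (F3), $\|B\|$ is bounded independently of $\eps$. Hence $w\in C^{1,1}_{\rm loc}(O)$. By Lemma \ref{EK} it is smooth, and $-D^2w\ge cI$ on $O$.

\emph{(3)} If $w$ were $C^{1,1}$ near a point of $K$, it would be smooth there by Lemma \ref{EK}. At that point $S[w_\Omega]=(-wD^2w)\oplus0$ has eigenvalues dominated by a multiple of $\one_d\notin\Gamma$. So $F(S[w_\Omega])=0$, contrary to the equation. \qed

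\subsection{Proofs of Theorem \ref{Main2} and Corollary \ref{Cor}}

\begin{lemma}\label{geo}
Let $\cK$ be a family of bounded convex domains and $1\le l\le n$. Then $\sup_\cK\Theta_l=\infty$ if and only if a sequence of similar copies of members of $\cK$ converges to a cylinder $\Omega'\times\R^{n-d}$ with $\Omega'$ bounded and $1\le d<l$.
\end{lemma}

\begin{proof}
Such a cylinder has finite inradius and contains $(n-l+1)$-discs of every radius. So $\Theta_l\to\infty$ along any sequence converging to it.

Conversely, suppose that $\Omega$ contains an $(n-l+1)$-disc with centre $x$ and radius $R$, and that $\B_r(z)$ is a largest ball in $\Omega\cap\B_R(x)$. By convexity, $\Omega$ contains the $r/2$-neighbourhood of a parallel disc with centre $o=(x+z)/2$ and radius $R/2$. Also $\delta\le r$ on $\B_{R/2-r}(o)$. Normalize $o=0$ and $r=1$, and let $R\to\infty$ along a sequence. We obtain a limit domain of finite inradius which contains an $(n-l+1)$-plane.

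Among all limits of similar copies that have finite inradius, choose one, $\Omega_\infty=\Omega'\times\R^{n-d}$, with the least $d$ in \eqref{split}. Then $d<l$. If $\Omega'$ had a recession vector $e\ne0$, the domains $\Omega_\infty-te$ would increase to $\Omega_\infty+\R e$ as $t\to\infty$. By a diagonal argument this is again such a limit, and it has a smaller $d$. So $\Omega'$ is bounded.
\end{proof}

We use three known results.

(i) The $Q$-quasiconformal homeomorphisms of $\R^n$ with $h(0)=0$ and $|h(e_1)|=1$ form a compact family under locally uniform convergence of the maps and their inverses. A limit of such maps with $Q\to1$ is orthogonal \cite{GMP}.

(ii) On a bounded domain, the solutions of \eqref{LN} on a smooth exhaustion increase to a locally Lipschitz viscosity solution of the equation \cite{GLN}.

(iii) Let $E(X,p,r,x)$ be continuous and nondecreasing in $X$ for small $|p|,|r|$ and $x$ in a closed ball. Let it be smooth and uniformly elliptic for small $(X,p,r)$, with $E(0,0,0,x)=0$. Then viscosity solutions of $E(D^2u,Du,u,x)=0$ which tend to zero uniformly are eventually $C^{2,\alpha}$, and tend to zero in $C^2$, on the ball of half the radius \cite[Theorem 1.1]{Savin}.

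\medskip
\emph{(a) implies (b), (c) and the last assertion.} Let $\Lambda$ be the supremum in (a). We may assume that $\cK$ consists of all bounded convex domains with $\Theta_k\le\Lambda$.

Let $\Omega\in\cK$, and let $h$ be $2$-quasiconformal. Take $z\in\partial h(\Omega)$ and $r>0$. After rigid motions, $z=h(0)=0$ and $\Omega\subset\{x_1<0\}$. Choose $t>0$ with $|h(te_1)|=r$. By (i), applied to $h(t\,\cdot)/r$, the set $h(\B_t(te_1))$ contains the ball of radius $\theta r$ about $h(te_1)$, where $\theta=\theta(n)>0$. This ball misses $h(\Omega)$. Given $x\in h(\Omega)$, take for $z$ a nearest boundary point and $r=\delta(x)$. By \eqref{bar}, every solution of \eqref{LN} on $h(\Omega)$ satisfies
\begin{equation}\label{two}
\delta/2\le w\le2\delta/\theta .
\end{equation}
The same barriers apply along the exhaustion in (ii). So a solution exists, and by \eqref{two} its metric is complete.

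We claim that, for some $Q>1$ and $C$, every such solution with $h$ $Q$-quasiconformal is smooth and satisfies
\begin{equation}\label{unif}
|Dw|+w|D^2w|\le C .
\end{equation}
If not, there are $Q_j\to1$, domains $\Omega_j\in\cK$, maps $h_j$, solutions $w_j$ and points $h_j(x_j)$, such that $w_j$ is not smooth near $h_j(x_j)$ or the left side of \eqref{unif} exceeds $j$ there. Using similarities, we arrange
\[
x_j=h_j(x_j)=0,\qquad\operatorname{dist}(0,\partial\Omega_j)=1,\qquad|h_j(e_1)|=1.
\]
After passing to a subsequence and composing with an orthogonal map, $h_j$ and $h_j^{-1}$ tend to the identity, and $\Omega_j$ tends to a convex domain $\Omega_\infty\ne\R^n$. Then also $h_j(\Omega_j)\to\Omega_\infty$. By \eqref{two} and Proposition \ref{uniq}, $w_j\to w_\infty:=w_{\Omega_\infty}$ locally uniformly.

By Lemma \ref{geo}, $\Omega_\infty$ falls under (1) or (2) of Theorem \ref{Main}, so $w_\infty$ is smooth. Apply (iii) to $u=w_j-w_\infty$ and the equation $\frac12-F(S[w_\infty+u])=0$. It shows that $w_j\to w_\infty$ in $C^2$ near $0$, and $w_j$ is smooth there by Lemma \ref{EK}. This contradiction proves the claim.

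The sectional curvature of the plane spanned by Euclidean orthonormal vectors $\xi,\eta$ is
\begin{equation}\label{sec}
-\langle S[w]\xi,\xi\rangle-\langle S[w]\eta,\eta\rangle .
\end{equation}
So \eqref{unif} bounds the curvature.

For uniqueness, let $w,\tilde w$ be two solutions on $h(\Omega)$ and $t=\sup w/\tilde w$, which is finite by \eqref{two}. Take a maximizing sequence, and rescale so that its points lie at $0$ with $\delta(0)=1$. By \eqref{unif} and Lemma \ref{EK}, we get smooth limit solutions near $0$ with $w\le t\tilde w$ and equality at $0$. There $S[w]\ge t^2S[\tilde w]$, so $t\le1$. By symmetry $w=\tilde w$.

\medskip
\emph{Proof of Corollary \ref{Cor}.} If $x\in\Omega$ and $R\le\operatorname{diam}\Omega$, the homothety with centre $x$ and ratio $R/\operatorname{diam}\Omega$ maps $\Omega$ into $\Omega\cap\B_R(x)$. Hence $\Theta_k\le\Theta_n\le\Lambda$. By Lemma \ref{geo} with $l=n$, the limit $\Omega_\infty$ above is now either bounded or has unbounded $\Omega'$. In both cases $S[w_\infty]>0$ by Theorem \ref{Main}. The same contradiction argument therefore proves \eqref{unif} together with $S[w]\ge I/C$, and \eqref{sec} gives the corollary.

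\medskip
\emph{If (a) fails, then (b) and (c) fail.} By Lemma \ref{geo}, similar copies $\Omega_j$ of members of $\cK$ converge to $\Omega_\infty=\Omega'\times\R^{n-d}$, with $\Omega'$ bounded and $d<k$. We may assume that $\Omega'$ contains the ball of radius $2r$ about $0$.

If (b) held, the Schouten tensors would be uniformly bounded. Since $0\le-wD^2w\le S[w]$ for concave $w$, Proposition \ref{uniq} would give $w_{\Omega_\infty}\in C^{1,1}_{\rm loc}$. This contradicts Theorem \ref{Main}(3).

For (c) we use Morse theory; see \cite{FG} for the relation between admissibility and topology in this problem. Fix any $\alpha>0$. The map $h(X)=|X|^\alpha X$ is $(1+\alpha)^{n-1}$-quasiconformal. It suffices to show that $U=h(\Omega_j)$ carries no $C^2$ solution when $j$ is large. Suppose that $w$ is one.

For large $j$ the slices $U\cap\{y=0\}$ are uniformly bounded, and $U$ misses a fixed ball. By \eqref{bar} there is $C_0>0$, independent of $j$, with
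\[
w\le C_0\quad\text{on }U\cap\{y=0\}.
\]
Choose $R>r$ with $r(R-r)^\alpha/2\ge C_0+3$. For large $j$, $\Omega_j$ contains the $r$-neighbourhood of the disc $\{x=0,\ |y|\le R\}$. The image of this disc is a disc $\mathcal D\subset U\cap\{x=0\}$ centred at $0$. Let $\Sigma$ be its boundary sphere. Since $h$ stretches lengths at $X$ by at least $|X|^\alpha$, we have $\delta\ge r(R-r)^\alpha$ on $\Sigma$. Hence
\[
w\ge C_0+3\quad\text{on }\Sigma .
\]

At a critical point of $w$ we have $\lambda(-D^2w)\in\Gamma$. As $\one_{k-1}\notin\Gamma$, the matrix $D^2w$ has at least $k$ negative eigenvalues there. Take $0<a<\frac12$ with $w>3a$ on $\mathcal D$. On the compact set $\{w\ge a\}$, approximate $w$ in $C^2$ by a smooth Morse function $v$, so closely that $|v-w|<a/2$ and the critical points of $v$ have the same property. Choose regular values $t_1\in(3a/2,2a)$ and $t_2\in(C_0+1,C_0+2)$, and put $Z_i=\{w\ge a,\ v\ge t_i\}$. These compact sets avoid $\{w=a\}$, and
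\[
\mathcal D\subset Z_1,\qquad\Sigma\subset Z_2\subset\R^n\setminus\{y=0\}.
\]
Up to homotopy, $Z_1$ is obtained from $Z_2$ by attaching cells of dimension at most $n-k<n-d$ \cite[\S3]{Mil}. So $H_{n-d}(Z_1,Z_2)=0$, and the map $\tilde H_{n-d-1}(Z_2)\to\tilde H_{n-d-1}(Z_1)$ of reduced homology groups is injective. As $\Sigma$ bounds in $Z_1$, it bounds in $Z_2$. But $\Sigma$ generates $\tilde H_{n-d-1}(\R^n\setminus\{y=0\})=\mathbb Z$. This contradiction completes the proof of Theorem \ref{Main2}. \qed

\subsection{Proof of Theorem \ref{Main3}}

Sufficiency is contained in Theorem \ref{Main}. Suppose that $f(R,1,\dots,1)\le\Lambda$ for all $R\ge1$, and that the solution $w$ on the ellipsoid $\{|x'|^2/\ell^2+x_n^2<1\}$ is $C^2$. By Section 2, $w$ is concave and even in $x_n$, and $0<w\le1$.

Put $u(x')=w(x',0)$. For $|x'|\le\ell/2$, concavity gives $|Du|\le2/\ell$. At $(x',0)$ the matrix $S[w]$ is block diagonal, with upper block $-uD^2u+\frac12|Du|^2I$. If $\mu$ is the largest eigenvalue of this block, then $\frac12=F(S[w])\le\Lambda\mu$. For $\ell^2\ge8\Lambda$ it follows that
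\[
-\Delta u\ge\frac1{2\Lambda}-\frac2{\ell^2}\ge\frac1{4\Lambda}\qquad\text{on }\{|x'|\le\ell/2\}.
\]
The maximum principle gives $1\ge u(0)\ge\ell^2/(32(n-1)\Lambda)$, which is false for large $\ell$. \qed

\end{document}
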